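\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ay}{A_{\{y\}}}
\newcommand{\TAS}{\mathrm{TA}\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal dynamics and tracial approximation]{Minimal dynamics and tracial approximation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the crossed product of an infinite compact metric space by a minimal homeomorphism, let $\Ay$ be the subalgebra obtained by breaking the orbit at a point $y$, and let $\mathcal{S}$ be a class of separable unital $C^*$-algebras closed under taking corners. Strung and Winter proved that if $\Ay \otimes M_{q^\infty}$ is tracially approximately $\mathcal{S}$, then so is $A \otimes M_{q^\infty}$. We give a short, self-contained proof. From a single partition of unity we write down a unitary matrix over $\Ay$ which agrees with the canonical unitary of $A$ outside a small corner. Berg's technique then produces the required projection by an explicit formula. The proof uses no $K$-theory, stable rank or strict comparison, and no structural result about $\Ay$.
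\end{abstract}

\maketitle

\section{Introduction}

Minimal homeomorphisms have supplied the classification theory of $C^*$-algebras with some of its most instructive examples. The irrational rotation algebras were brought within its scope by Elliott and Evans \cite{EE}, and for minimal Cantor systems Giordano, Putnam and Skau showed that the crossed product records exactly the strong orbit equivalence class \cite{GPS}. A basic tool, going back to Putnam \cite{Put}, is to cut one orbit. If $u$ is the canonical unitary of $A = C(X) \rtimes_\alpha \mathbb{Z}$ and $y \in X$, one first studies the more accessible algebra
\[
\Ay = C^*(C(X), uC_0(X \setminus \{y\}))
\]
and then tries to carry the conclusions over to $A$.

Tracial approximation, introduced by Lin \cite{LinTAF} and formulated for a general class $\mathcal{S}$ of building blocks by Elliott and Niu \cite{EN}, is well suited to the second step. Lin and Phillips \cite{LP} used Berg's technique \cite{Berg} to pass tracial rank zero from $\Ay$ to $A$. Strung and Winter \cite[Theorem 4.6]{SW} proved that, once both algebras are tensored with the UHF algebra $M_{q^\infty}$, the property of being tracially approximately $\mathcal{S}$ passes from the smaller to the larger for every class $\mathcal{S}$ closed under unital hereditary subalgebras. Combined with \cite{Win} and \cite{TW}, this led to the classification of the crossed products of uniquely ergodic minimal systems on finite dimensional spaces.

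The proof in \cite{SW} draws on R{\o}rdam's theorems on stable rank one and strict comparison for UHF-stable algebras \cite{Ror1, Ror2}, on the isomorphism $K_0(\Ay) \cong K_0(A)$ \cite{Phi}, and on the identification of the traces of $\Ay$ with those of $A$. The closest later treatment we know is that of Elliott, Niu, Santiago and Tikuisis \cite[Section 4]{ENST}, who obtain a norm approximation of the UHF-stabilized crossed product, again by way of stable rank one and Berg's technique. The theory of centrally large subalgebras \cite{AP} gives a softer link between $\Ay$ and $A$, but it provides an almost central positive contraction where a projection is needed. For finite dimensional building blocks this gap is bridged in \cite{FF}, under a lifting hypothesis or by the structure theory of nuclear $C^*$-algebras.

In this paper we prove the theorem of Strung and Winter, for an arbitrary infinite dimensional UHF algebra, without any of these tools. The new ingredient is Lemma~\ref{unitary}, an explicit formula which we have not found in the literature. The surrounding ideas are due to others. Modifying $u$ on a small corner so that it falls into the subalgebra is Putnam's device for Cantor systems \cite{Put}. Projections built from a partition of unity and powers of $u$ are familiar from Rieffel's work \cite{Rie}. Closing up an almost periodic orbit segment by Berg's technique goes back to \cite{Pim} and \cite{Put}, and we use it as in \cite[Lemma 4.2]{LP} and \cite[Lemma 4.4]{SW}. The overall plan is that of \cite{LP} and \cite{SW}, and our last step merges the standard arguments behind \cite[Lemma 4.4]{LP} and \cite[Lemma 2.3]{EN}. All of these steps are proved in full below.

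Section~\ref{Preliminaries} fixes notation and lists the background facts we use. Section~\ref{Strategy} explains the argument and compares it with the original one. The proof occupies Section~\ref{Main}. In Section~\ref{Outlook} we discuss its place in classification, and show that the same formulas also give the approximation of \cite{ENST}.

\section{Preliminaries}\label{Preliminaries}

Equivalence of projections always means Murray--von Neumann equivalence, and $p \precsim p'$ means that $p$ is equivalent to a subprojection of $p'$. We use the same notion of tracial approximation as \cite[Definition 2.1]{SW}.

\begin{definition}\label{TAS}
Given a class $\mathcal{S}$ of separable unital $C^*$-algebras, a simple unital $C^*$-algebra $D$ is called \emph{tracially approximately} $\mathcal{S}$, or $\TAS$, if for all finite $\mathcal{F} \subset D$, all $\epsilon > 0$ and all nonzero $c \in D_+$ there is a $C^*$-subalgebra $C \subset D$ which belongs to $\mathcal{S}$ and whose unit $p$ satisfies
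\begin{enumerate}
\item[\textup{(i)}] $\|pa - ap\| < \epsilon$ for $a \in \mathcal{F}$,
\item[\textup{(ii)}] $\dist(pap, C) < \epsilon$ for $a \in \mathcal{F}$,
\item[\textup{(iii)}] $1 - p$ is equivalent to a projection in $\overline{cDc}$.
\end{enumerate}
\end{definition}

Throughout, $X$ is an infinite compact metric space, $\alpha$ is a minimal homeomorphism of $X$, and $y \in X$. The algebras $A$ and $\Ay$ are as in the introduction, with the convention $ufu^* = f \circ \alpha^{-1}$. We fix a UHF algebra $U = \bigotimes_{i=1}^\infty M_{m_i}$, where all $m_i \geq 2$, denote its tracial state by $\tr$, and put
\[
D = A \otimes U, \qquad B = \Ay \otimes U.
\]

We take the following textbook facts for granted. The map $\alpha$ has no periodic points, and every forward or backward half-orbit is dense. The algebra $A$ is simple and has a tracial state, so the same is true of $D$. Projections $e, e' \in U$ with $\tr(e) \leq \tr(e')$ satisfy $e \precsim e'$. We also need three simple observations.

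\subsection*{Elements of $\Ay$}
Write $y_j = \alpha^{-j}(y)$. For $f \in C(X)_+$ and $m, n \in \mathbb{Z}$,
\begin{equation}\label{member}
u^m f u^{-n} \in \Ay \quad \text{if } f(y_j) = 0 \text{ for } \min(m,n) \leq j < \max(m,n).
\end{equation}
This is clear if $m = n$, so by taking adjoints we may assume $m > n$. With $h = f^{1/(m-n)}$, the element $u^m f u^{-n}$ is the product of the factors $u^{j+1} h u^{-j}$ for $j = m-1, \dots, n$. Each factor equals $u (h \circ \alpha^{-j})$ and so lies in $uC_0(X \setminus \{y\})$.

\subsection*{Columns}
Elements of $A$ multiply matrices over $A$ entrywise, from either side. In particular, $a \in A$ is identified with $a \otimes 1 \in M_k(A)$. Two columns $\xi, \zeta \in A^k$ are \emph{orthogonal} if $\xi^*\zeta = 0$. If the columns of a matrix $Z$ are mutually orthogonal, then $Z^*Z$ is diagonal, so $\|Z\|$ is the largest of their norms.

We say that $\xi \in A^k$ \emph{lives over} an open set $W \subset X$ if its entries belong to the closed right ideal of $A$ generated by $C_0(W)$. In that case $u^n\xi$ lives over $\alpha^n(W)$, and $g \xi a$ lives over $W$ for $g \in C(X)$ and $a \in A$. An approximate unit of $C_0(W)$ shows that $\|g\xi\| \leq \|\xi\| \sup_W |g|$. Columns living over disjoint sets are orthogonal.

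\subsection*{Polar decomposition}
If $e \in D$ is a projection and $x \in De$, then
\begin{equation}\label{polar}
\|x^*x - e\| < 1 \quad \Longrightarrow \quad e \text{ is equivalent to a projection in } xDx^*.
\end{equation}
The equivalence is implemented by $x(x^*x)^{-1/2}$, the inverse being taken in $eDe$.

\section{Strategy}\label{Strategy}

As in \cite{LP} and \cite{SW}, the task is to find a projection $p \in B$ which is almost central in $D$, has small complement, and compresses a given finite subset of $D$ almost into $B$. One begins with a projection located in a small neighbourhood of $y$ which covers the place where the orbit is cut. Its translates under $u$ form a tower, Berg's technique bends the tower into a loop, and $p$ is the complement of the loop.

The difficulty is to keep all of this inside the subalgebra. In \cite{SW} the initial projection is obtained from strict comparison and stable rank one. It covers the cut only approximately, so first the tower and then the loop have to be perturbed back into $B$. The partial isometry in $B$ which joins the ends of the tower is obtained from $K$-theory and cancellation.

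We work instead in $M_k(A)$ for large $k$. The initial projection is $rr^*$, where $r$ is the column with entries $u^j f_j$, $0 \leq j < k$, and the $f_j^2$ form a partition of unity. The point is that, if $f_j(y_i) = \delta_{ij}$, the unitary
\[
v = u\,(1 - rr^* + r u^{-k} r^*)
\]
has all its entries in $\Ay$ (Lemma~\ref{unitary}). The exponent $-k$ cancels the winding of the $k$ diagonal copies of $u$, although the proof needs only \eqref{member}. The columns $v^n r$ then form a tower lying exactly in the subalgebra, and Berg's loop is given by scalar linear combinations of them (Lemma~\ref{loop}). The length $N$ of the loop does not depend on $k$, and by construction the loop is equivalent to a scalar projection of normalized trace $N/k$. This is why no comparison theory is needed.

The rest is routine. We place $M_k$ far out in $U$ (Lemma~\ref{projection}), show that small projections of $U$ fit under any given nonzero positive element (Lemma~\ref{small}), and apply the hypothesis on $B$ once (Theorem~\ref{main}).

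\section{Main Results}\label{Main}

\begin{lemma}\label{unitary}
Let $V$ be an open neighbourhood of $y$. For every sufficiently large $k$ there is a column $r \in (\Ay)^k$, living over $V$, such that $r^*r = 1$ and the unitary
\[
v = u\,(1 - rr^* + r u^{-k} r^*)
\]
belongs to $M_k(\Ay)$.
\end{lemma}

\begin{proof}
All indices run over $0, \dots, k-1$. Forward orbits are dense and $X$ is compact, so for large $k$ the sets $\alpha^{-j}(V)$ cover $X$. The points $y_j \in \alpha^{-j}(V)$ are distinct, so the open sets
\[
O_j = \alpha^{-j}(V) \setminus \{ y_i \mid i \neq j \}
\]
still cover $X$. Choose $f_j \in C(X)_+$ with $\supp(f_j) \subset O_j$ and $\sum_j f_j^2 = 1$. Then
\[
f_j(y_i) = \delta_{ij}.
\]
Let $r$ be the column with entries $u^j f_j = (f_j \circ \alpha^{-j}) u^j$. It lives over $V$, and $r^*r = \sum_j f_j^2 = 1$; in particular $v$ is unitary. By \eqref{member}, the following elements lie in $\Ay$:
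\begin{itemize}
\item the entries $u^j f_j$ of $r$, since $f_j$ vanishes at $y_0, \dots, y_{j-1}$;
\item the entries $u^{j+1} f_j u^{-k}$ of $u r u^{-k}$, since $f_j$ vanishes at $y_{j+1}, \dots, y_{k-1}$;
\item the diagonal entries $u^{j+1}(1 - f_j^2)u^{-j}$ of $u(1 - rr^*)$, since $1 - f_j^2$ vanishes at $y_j$;
\item the off-diagonal entries $-u^{i+1} f_i f_j u^{-j}$ of $u(1 - rr^*)$, since $f_i f_j$ vanishes at all of $y_0, \dots, y_{k-1}$ when $i \neq j$.
\end{itemize}
Hence $v = u(1 - rr^*) + (u r u^{-k}) r^*$ belongs to $M_k(\Ay)$.
\end{proof}

With $r$ and $v$ in hand, Berg's technique can be carried out without leaving the subalgebra.

\begin{lemma}\label{loop}
Let $\mathcal{G} \subset C(X)$ be a finite set of real-valued functions and let $\epsilon > 0$. There is $N \in \mathbb{N}$ with the following property. For every sufficiently large $k$ there is a $k \times N$ matrix $T$ over $\Ay$ with $T^*T = 1$ such that the projection $p = 1 - TT^* \in M_k(\Ay)$ satisfies
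\[
\|pa - ap\| < \epsilon \quad \text{and} \quad ap \in M_k(\Ay) \qquad \text{for all } a \in \mathcal{G} \cup \{u\}.
\]
\end{lemma}

\begin{proof}
Fix an integer $L > \pi/\epsilon$. Choose $N \geq L$ with $\alpha^{-N}(y)$ so close to $y$ that
\begin{equation}\label{return}
|g(\alpha^n(y)) - g(\alpha^{n-N}(y))| < \epsilon/5 \qquad (g \in \mathcal{G},\ 0 \leq n < L).
\end{equation}
Then choose an open neighbourhood $V$ of $y$ such that the sets $V_n = \alpha^n(V)$, $|n| \leq N$, are pairwise disjoint and
\begin{equation}\label{flat}
|g - g(\alpha^n(y))| < \epsilon/5 \text{ on } V_n \qquad (g \in \mathcal{G},\ |n| \leq N).
\end{equation}
For large $k$, take $r$ and $v$ from Lemma~\ref{unitary} and put
\[
r_n = u^n r \quad (-N \leq n \leq 0), \qquad r_n = u^n r u^{-k} \quad (1 \leq n \leq N).
\]
The column $r_n$ lives over $V_n$, so $r_m^* r_n = \delta_{mn}1$. By the definition of $v$, we have $vr = uru^{-k}$, and $v\xi = u\xi$ whenever $r^*\xi = 0$. Thus $v r_n = r_{n+1}$ for $-N \leq n < N$. In particular, every $r_n = v^n r$ has its entries in $\Ay$.

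For $0 \leq n \leq N$ set $\theta_n = \frac{\pi}{2}\min(n/L, 1)$ and
\[
\xi_n = \cos(\theta_n)\, r_n + \sin(\theta_n)\, r_{n-N}.
\]
Then $\xi_0 = \xi_N = r$, and $\xi_m^*\xi_n = \delta_{mn}1$ for $0 \leq m, n < N$. So $T = (\xi_0, \dots, \xi_{N-1})$ is a matrix over $\Ay$ with $T^*T = 1$. Put $p = 1 - TT^*$.

We first treat $a = u$. Since $\xi_N = \xi_0$, we have $(\xi_1, \dots, \xi_N) = TS$ for a cyclic permutation matrix $S \in M_N$. The columns of $vT - TS$ are
\[
v\xi_{n-1} - \xi_n = (\cos\theta_{n-1} - \cos\theta_n)\, r_n + (\sin\theta_{n-1} - \sin\theta_n)\, r_{n-N}
\]
for $1 \leq n \leq N$. They are mutually orthogonal and have norm at most $|\theta_n - \theta_{n-1}|$, so
\begin{equation}\label{shift}
\|vT - TS\| \leq \pi/(2L) < \epsilon/2.
\end{equation}
Since $r$ is a column of $T$, we have $r^*p = 0$, and therefore $up = vp \in M_k(\Ay)$. It follows that $upu^* = vpv^*$, and
\[
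\|up - pu\| = \|vpv^* - p\| = \|(vT)(vT)^* - (TS)(TS)^*\| < \epsilon.
\]

Now let $g \in \mathcal{G}$. Clearly $gp \in M_k(\Ay)$. Put $\lambda_n = g(\alpha^{n-N}(y))$ and $\Lambda = \diag(\lambda_0, \dots, \lambda_{N-1})$. The column $\xi_n$ lives over $V_n \cup V_{n-N}$ if $0 \leq n < L$, and over $V_{n-N}$ if $L \leq n < N$. These $N$ sets are pairwise disjoint, and on the one belonging to $\xi_n$ we have $|g - \lambda_n| < 2\epsilon/5$ by \eqref{return} and \eqref{flat}. Hence the columns $(g - \lambda_n)\xi_n$ of $gT - T\Lambda$ are mutually orthogonal, and
\begin{equation}\label{diagonal}
\|gT - T\Lambda\| \leq 2\epsilon/5.
\end{equation}
As $g$ and $\Lambda$ are self-adjoint,
\[
\|pg - gp\| = \|(gT - T\Lambda)T^* - T(gT - T\Lambda)^*\| < \epsilon. \qedhere
\]
\end{proof}

This completes the dynamical part of the proof. We now bring in the UHF algebra; recall that $D = A \otimes U$ and $B = \Ay \otimes U$.

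\begin{lemma}\label{projection}
Let $e \in U$ be a nonzero projection. There is a sequence of projections $p_i \in B$ such that $1 - p_i \precsim 1 \otimes e$ for all $i$ and
\begin{equation}\label{limits}
\|p_i a - a p_i\| \to 0 \quad \text{and} \quad \dist(ap_i, B) \to 0
\end{equation}
for every $a \in D$.
\end{lemma}

\begin{proof}
Let $g_1, g_2, \dots$ be dense in $C(X, \mathbb{R})$. Given $i$, let $N$ be provided by Lemma~\ref{loop} for $\mathcal{G} = \{g_1, \dots, g_i\}$ and $\epsilon = 1/i$. Take $k = m_{i+1} \cdots m_j$, with $j$ so large that the lemma applies and $N/k \leq \tr(e)$. Identify $M_k$ with $M_{m_{i+1}} \otimes \dots \otimes M_{m_j} \subset U$, and let
\[
p_i = 1 - TT^* \in \Ay \otimes M_k \subset B
\]
be the resulting projection. Adding $k - N$ zero columns to $T$ gives a partial isometry in $B$ from $1 \otimes e'$ to $1 - p_i$, where $e' \in M_k$ is a projection of rank $N$. Since $\tr(e') \leq \tr(e)$, we get $1 - p_i \precsim 1 \otimes e$.

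The elements $a \in D$ which satisfy \eqref{limits} form a closed subspace. It is a $C^*$-subalgebra, because $a^*p_i - (ap_i)^* \to 0$ and $aa'p_i - (ap_i)(a'p_i) \to 0$ for any two of its elements $a, a'$. By construction it contains $u \otimes 1$ and every $g_n \otimes 1$. It also contains each tensor factor $1 \otimes M_{m_n}$, which lies in $B$ and commutes with $p_i$ for $i \geq n$. So it is all of $D$.
\end{proof}

The next lemma is a standard consequence of simplicity.

\begin{lemma}\label{small}
For every nonzero $c \in D_+$ there is a nonzero projection $e \in U$ such that $1 \otimes e$ is equivalent to a projection in $\overline{cDc}$.
\end{lemma}

\begin{proof}
Since $D$ is simple and unital, $\sum_{i=1}^l x_i^* c x_i = 1$ for some $x_1, \dots, x_l \in D$. Each tail $1 \otimes \bigotimes_{t > n} M_{m_t}$ contains nonzero matrix units $e_{ij}$, $1 \leq i, j \leq l$, where we do not ask that $\sum_i e_{ii} = 1$. By taking $n$ large we can make them commute with the elements $x_i^* c x_j$ as nearly as we wish. Then $x = c^{1/2} \sum_i x_i e_{i1} \in De_{11}$ satisfies
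\[
\|x^*x - e_{11}\| = \Big\| \sum_{i,j} \big( e_{1i}\, x_i^* c x_j - x_i^* c x_j\, e_{1i} \big) e_{j1} \Big\| < 1.
\]
Since $xDx^* \subset \overline{cDc}$, the claim follows from \eqref{polar}, with $1 \otimes e = e_{11}$.
\end{proof}

For $U = M_{q^\infty}$, the following is Theorem 4.6 of \cite{SW}.

\begin{theorem}\label{main}
Let $\alpha$ be a minimal homeomorphism of an infinite compact metric space $X$, let $A = C(X) \rtimes_\alpha \mathbb{Z}$, and let $U$ be an infinite dimensional UHF algebra. Let $\mathcal{S}$ be a class of separable unital $C^*$-algebras which is closed under passing to unital hereditary $C^*$-subalgebras. If $\Ay \otimes U$ is $\TAS$ for some $y \in X$, then $A \otimes U$ is $\TAS$.
\end{theorem}

\begin{proof}
Let a finite set $\mathcal{F} \subset D$, a number $\epsilon > 0$ and a nonzero $c \in D_+$ be given. We may assume that $\mathcal{F}$ consists of contractions and that $\epsilon < 1$. Put $\eta = \epsilon/12$. Take $e$ from Lemma~\ref{small}, and choose nonzero orthogonal projections $e_1, e_2 \leq e$ in $U$ with $e_1 + e_2 \neq 1$.

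By Lemma~\ref{projection} there are a projection $p \in B$ with $1 - p \precsim 1 \otimes e_1$ and elements $b_a \in B$ such that
\[
\|pa - b_a\| < \eta \quad \text{and} \quad \|ap - b_a\| < \eta \qquad (a \in \mathcal{F}).
\]
Since $B$ is $\TAS$, it has a subalgebra $C \in \mathcal{S}$ whose unit $p'$ satisfies $1 - p' \precsim 1 \otimes e_2$ and
\[
\|p'b - bp'\| < \eta \quad \text{and} \quad \dist(p'bp', C) < \eta \qquad (b \in \{p\} \cup \{b_a \mid a \in \mathcal{F}\}).
\]
The positive contraction $h = p'pp'$ has $\|h - h^2\| = \|(1 - p')pp'\|^2 < \eta^2$, so its spectrum lies within $\eta$ of $\{0,1\}$. Choose a self-adjoint $h' \in C$ with $\|h - h'\| < \eta$. Its spectrum lies within $2\eta$ of $\{0,1\}$, so $s = \chi_{(1/2, \infty)}(h')$ is a projection in $C$ with
\[
\|s - h\| < 3\eta \quad \text{and} \quad \|s - p'p\| = \|s - pp'\| < 4\eta.
\]
We check the conditions of Definition~\ref{TAS} for the algebra $sCs$.

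For $a \in \mathcal{F}$ we have $\|sa - p'b_a\| < 5\eta$ and $\|as - b_a p'\| < 5\eta$. Therefore $\|sa - as\| < 11\eta < \epsilon$, which is (i). Since $s \leq p'$, the first estimate also gives $\|sas - s(p'b_ap')s\| < 5\eta$. Hence $\dist(sas, sCs) < 6\eta < \epsilon$, which is (ii).

For (iii), choose $w_1, w_2 \in D$ with $w_1^*w_1 = 1 - p$, $w_2^*w_2 = 1 - p'$ and $w_iw_i^* \leq 1 \otimes e_i$. Put $x = (w_1p' + w_2)(1 - s)$. As $w_1^*w_2 = 0$, we have
\[
x^*x = (1 - s)\big(p'(1 - p)p' + 1 - p'\big)(1 - s) = (1 - s)(1 - h)(1 - s),
\]
which is within $3\eta < 1$ of $1 - s$. By \eqref{polar},
\[
1 - s \precsim 1 \otimes (e_1 + e_2) \leq 1 \otimes e,
\]
so $1 - s$ is equivalent to a projection in $\overline{cDc}$.

Finally, a tracial state $\tau$ on $D$ satisfies $\tau(1 - s) \leq \tr(e_1 + e_2) < 1$, so $s \neq 0$. Thus $sCs$ is a unital hereditary $C^*$-subalgebra of $C$, and it belongs to $\mathcal{S}$.
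\end{proof}

\section{Classification. Outlook.}\label{Outlook}

When $\mathcal{S}$ is the class of finite dimensional $C^*$-algebras, Theorem~\ref{main} says that tracial rank zero passes from $\Ay \otimes U$ to $A \otimes U$. This is the case used in \cite[Corollary 5.1]{SW} to classify, up to tensoring with the Jiang--Su algebra $\mathcal{Z}$, those crossed products whose projections separate traces. That application also requires one to verify the hypothesis on $\Ay \otimes U$. There the $K$-theory, traces and inductive limit structure of $\Ay$ do enter, and we claim no simplification of that part.

For general trace spaces, the classification of $A \otimes \mathcal{Z}$ was obtained by Lin \cite{LinDyn}, building on \cite{ENST}. The link between $A$ and $\Ay$ in \cite[Lemma 4.7]{ENST} is an approximation in norm, in which the small corner is also described. Our construction yields such an approximation as well.

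\begin{corollary}[cf.\ {\cite[Lemma 4.7]{ENST}}]
For every finite set $\mathcal{F} \subset D$ and every $\delta > 0$ there are a projection $p \in B$ and a $C^*$-subalgebra $E \subset D$ with unit $1 - p$, isomorphic to a matrix algebra over $C(\mathbb{T})$, such that $\dist(a, pBp \oplus E) < \delta$ for all $a \in \mathcal{F}$.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{loop} we have $u\xi_0 = v\xi_0u^k$ and $u\xi_n = v\xi_n$ for $0 < n < N$, that is, $uT = vT \diag(u^k, 1, \dots, 1)$. By \eqref{shift} and \eqref{diagonal}, for each $a \in \mathcal{G} \cup \{u\}$ there is therefore $Y \in M_N(C^*(u))$ with $\|aT - TY\| < \epsilon$. Then $pap \in pM_k(\Ay)p$ and
\[
\|a - pap - TYT^*\| \leq \|ap - pap\| + \|(aT - TY)T^*\| < 2\epsilon.
\]
At the $i$th stage of the proof of Lemma~\ref{projection}, put
\[
E_i = \big(T M_N(C^*(u)) T^*\big) \otimes M_{m_1} \otimes \dots \otimes M_{m_i} \subset D.
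\]
This is a matrix algebra over $C^*(u) \cong C(\mathbb{T})$, with unit $1 - p_i$. The elements $a \in D$ with $\dist(a, p_iBp_i \oplus E_i) \to 0$ form a $C^*$-subalgebra. It contains $u \otimes 1$, every $g_n \otimes 1$ and every $1 \otimes M_{m_n}$, so it equals $D$.
\end{proof}

Lemmas~\ref{unitary} and~\ref{loop} hold for all sufficiently large matrix sizes, and make no assumption on the dimension of $X$ or on the regularity of $A$. The UHF algebra serves only as a source of large, almost central matrix algebras. The two lemmas may therefore be useful also in situations where strict comparison is not available.

\end{document}
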